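\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{array}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{vyugin}{V'yugin's Theorem}
\newtheorem*{ftthm}{The Franklin--Towsner Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ml}{Martin-L\"{o}f }
\newcommand{\reals}{2^\omega}
\newcommand{\bits}{\{0,1\}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title{Randomness and Limits of Periodic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Franklin and Towsner that every point of the Cantor space which is not \ml random has divergent ergodic averages for some computable measure-preserving transformation and some computable set. In place of cutting and stacking, we use finite permutations and a single operation on them, joining two cycles by a transposition. The proof also gives a stronger statement: the transformation is total, the set is always the cylinder $[1]$, and two fixed transformations, one of them the shift, account for all nonrandom points.
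\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's ergodic theorem allows a null set of exceptions, and algorithmic randomness makes it possible to say which points these are when the system is computable. If the system is not assumed to be ergodic, the possible exceptions are exactly the points that are not \ml random. One half of this statement follows from an upcrossing inequality. The other half requires building a transformation out of a randomness test, and the purpose of this paper is to do that simply. We first recall the notions involved and the earlier results.

\subsection{Algorithmic randomness in the Cantor space}

We work in $\reals$ with the Lebesgue measure $\lambda$; background can be found in \cite{dh}. For a binary string $\sigma$, the cylinder $[\sigma]$ consists of the infinite sequences extending $\sigma$, and for a set $V$ of strings, $[V]=\bigcup_{\sigma\in V}[\sigma]$.

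\begin{definition}[\cite{ml66}]
A \emph{\ml test} is a uniformly c.e.\ sequence $\langle V_i\rangle$ of sets of strings with $\lambda([V_i])\leq 2^{-i}$ for all $i$. The points of $\bigcap_i[V_i]$ \emph{fail} the test, and a point that fails no test is \emph{\ml random}.
\end{definition}

\subsection{Ergodic theory}

A measurable map $T:\reals\to\reals$ is \emph{measure preserving} if $\lambda(T^{-1}(B))=\lambda(B)$ for every Borel set $B$; it is enough to check this for cylinders. Birkhoff \cite{birkhoff} proved that for such a $T$ and any integrable $f$, the \emph{ergodic averages}
\[\frac1n\sum_{i<n}f(T^i(x))\]
converge for almost every $x$. We call $T$ \emph{computable} if one algorithm, given $x$ as an oracle, produces the bits of $T(x)$. It is customary to let the algorithm fail on a null set. When it succeeds for every $x$, we say that $T$ is \emph{total}.

\begin{vyugin}[\cite{v97}]
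If $x$ is \ml random, then the ergodic averages at $x$ converge for every computable measure-preserving $T$ and every computable $f:\reals\to\mathbb{R}$.
\end{vyugin}

Our subject is the converse.

\begin{ftthm}[\cite{ft}]
For every $x\in\reals$ that is not \ml random, there are a computable measure-preserving $T$ and a computable set $A$ for which the ergodic averages of $\chi_A$ diverge at $x$.
\end{ftthm}

Table \ref{table:known} places these theorems among related results. Each entry is a randomness notion that guarantees convergence of the averages, with limit $\int f\,d\lambda$ in the ergodic case. Apart from the lower right entry, each is also known to be necessary.

\begin{table}[ht]
\setlength{\extrarowheight}{2pt}
\begin{tabular}{c|c|c}
Integrable $f\geq 0$ & Ergodic $T$ & Arbitrary $T$\\
\hline
Computable & Schnorr \cite{ft,ghr} & \ml \cite{ft,v97}\\
\hline
Lower semi-computable & \ml \cite{bdhms,fgmn} & Oberwolfach \cite{mnz}
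\end{tabular}
\medskip
\caption{Randomness and Birkhoff's theorem for computable $T$}
\label{table:known}
\end{table}

V'yugin's theorem has received new expositions \cite{shen,v22}. For the converse, the only proof we know of is the original one, which is also the one cited in \cite{veltri,v22}. It is a cutting and stacking construction of a transformation defined almost everywhere. It relies on lemmas about thinning towers and preserving ``escape sequences,'' and it manages infinitely many reserved regions, each with its own budget of measure.

We keep the strategy of Franklin and Towsner. Points caught by the test are sent alternately through unused parts of $A$ and of its complement, they get there along routes of very small measure, and the level of the test consulted for a point depends on the loop in which it currently lies. The operation by which we carry this out, joining cycles by transposing nearby cells, is borrowed from the Lax--Alpern approximation of volume-preserving homeomorphisms by cyclic permutations \cite{alpern,lax}; see \cite[Chapter 3]{ap}. Obtaining a transformation as a limit of periodic ones is also classical \cite{ks}. No result from these works is assumed.

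The simplification comes from three observations. First, a single cycle that visits every short cylinder can serve as the route for all points at once. Second, if we wait until stage $p$ before acting on a cycle of length $p$, then continuity alone protects the average that the cycle has produced, so the order in which cycles are joined is irrelevant. Third, the route can be placed so that a point lying on it infinitely often already has divergent averages under the shift, and such points can then be ignored. One measure estimate replaces all of the budgets.

Section \ref{notation} fixes notation, Section \ref{pieces} contains the two lemmas we need, and Section \ref{main} proves the theorem. Section \ref{further} records two by-products, and Section \ref{discussion} describes the construction in dynamical terms.

\section{Notation and Cycles}\label{notation}

We write $\bits^n$ for the set of strings of length $n$, $y\res n$ for the first $n$ bits of $y$, and $\sigma\rho$ for concatenation. The shift $S$ deletes the first bit of a sequence; it is total, computable, and measure preserving. The only averages we need are those of the clopen set $[1]$:
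\[a_n(T,x)=\frac1n\sum_{i<n}\chi_{[1]}(T^i(x)).\]
In particular, $a_n(S,x)$ is the proportion of $1$'s in $x\res n$.

Let $P$ be a permutation of $\bits^n$. By a \emph{cycle} of $P$ we mean one of its orbits, regarded as a set of strings; a fixed string forms a cycle of length $1$. We let $P$ act on longer strings and on $\reals$ by
\[P(\sigma\rho)=P(\sigma)\rho\qquad(|\sigma|=n).\]
On strings of any greater length, the cycles of $P$ are the sets $C\rho=\{\sigma\rho\mid\sigma\in C\}$, where $C$ is a cycle in $\bits^n$. On $\reals$, the map $P$ preserves measure, and the orbit of a point $y$ is a copy of the cycle containing $y\res n$. The size of this orbit is the \emph{period} of $y$.

\begin{definition}
A set of strings is \emph{$m$-dense} if it contains an extension of every string of length $m$.
\end{definition}

Throughout, $n_s=9^s$ for $s\geq 0$, and $n_{-1}=0$.

\section{Two Pieces of the Construction}\label{pieces}

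The first lemma produces each approximation to our transformation from the previous one, and the second compares the approximations with their limit.

\begin{lemma}[Joining Cycles]\label{join}
Let $P$ be a permutation of $\bits^n$, and let $D$ be a union of cycles of $P$, one of which is $m$-dense. Then there is a permutation $P'$ of $\bits^n$ such that:
\begin{itemize}
\item $D$ is a single cycle of $P'$,
\item $P'$ agrees with $P$ outside $D$, and
\item $P'(\sigma)\res m=P(\sigma)\res m$ for every $\sigma$.
\end{itemize}
\end{lemma}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[>=stealth]
\foreach \k/\x in {a/0,b/6}{
\node (s0\k) at (\x,1.2) {$\sigma$};
\node (s1\k) at (\x+1.5,1.2) {$\bullet$};
\node (s2\k) at (\x+3,1.2) {$\bullet$};
\node (t0\k) at (\x,0) {$\tau$};
\node (t1\k) at (\x+1.5,0) {$\bullet$};
\node (t2\k) at (\x+3,0) {$\bullet$};
\draw[->] (s0\k) -- (s1\k);
\draw[->] (s1\k) -- (s2\k);
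\draw[->] (t0\k) -- (t1\k);
\draw[->] (t1\k) -- (t2\k);
}
\draw[->] (s2a) to[bend right=25] (s0a);
\draw[->] (t2a) to[bend left=25] (t0a);
\draw[->] (s2b) -- (t0b);
\draw[->] (t2b) -- (s0b);
\node at (1.5,-0.9) {Before};
\node at (7.5,-0.9) {After};
\end{tikzpicture}
\end{center}
\caption{Joining Cycles, Lemma \ref{join}}
\label{join_figure}
\end{figure}

\begin{proof}
Let $H\subseteq D$ be an $m$-dense cycle. If $H\neq D$, choose $\sigma\in D\setminus H$ and then $\tau\in H$ with $\tau\res m=\sigma\res m$. Follow $P$ by the transposition of $\sigma$ and $\tau$. This joins the cycle of $\sigma$ to $H$, as in Figure \ref{join_figure}, and it changes neither the other cycles nor the first $m$ bits of any value. The enlarged cycle is still $m$-dense, so we may repeat until it is all of $D$.
\end{proof}

\begin{lemma}[Passing to the Limit]\label{limit}
Let $\langle T_s\rangle$ be a computable sequence in which $T_s$ is a permutation of $\bits^{n_s}$, and suppose that
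\begin{equation}\label{close}
T_{s+1}(y)\res n_{s-1}=T_s(y)\res n_{s-1}\qquad\text{for all $s\geq 0$ and $y\in\reals$.}
\end{equation}
Then $T=\lim_s T_s$ is total, computable, and measure preserving. Moreover, for every $y$ and all $i\leq s$, the points $T^i(y)$ and $T_s^i(y)$ have the same first bit.
\end{lemma}

\begin{proof}
By \eqref{close}, the limit exists everywhere and $T(y)\res n_{s-1}=T_s(y)\res n_{s-1}$ for all $s$, so $T$ is total and computable. If $|\sigma|\leq n_{s-1}$, then $T^{-1}([\sigma])=T_s^{-1}([\sigma])$, so $T$ preserves measure.

Suppose that $0\leq k\leq s$ and $z\res n_k=z'\res n_k$. Since $T_k$ is a permutation of $\bits^{n_k}$,
\[T(z)\res n_{k-1}=T_k(z)\res n_{k-1}=T_k(z')\res n_{k-1}=T_s(z')\res n_{k-1}.\]
By induction on $i\leq s$, it follows that $T^i(y)$ and $T_s^i(y)$ agree on their first $n_{s-i}\geq 1$ bits.
\end{proof}

\section{The Main Construction}\label{main}

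Say that the averages of $x$ \emph{oscillate} under a transformation $U$ if
\[\liminf_n a_n(U,x)\leq\frac13\qquad\text{and}\qquad\limsup_n a_n(U,x)\geq\frac23.\]
The following statement contains the Franklin--Towsner theorem, with $A=[1]$.

\begin{theorem}\label{main_thm}
For every \ml test $\langle V_i\rangle$ there is a total computable measure-preserving $T:\reals\to\reals$ such that the averages of each $x\in\bigcap_i[V_i]$ oscillate under $T$ or under the shift $S$.
\end{theorem}

\begin{proof}
Let $V_{i,s}$ be the finite part of $V_i$ enumerated in $s$ steps, and let $b_s\in\bits$ be the parity of $s$. We build permutations $T_s$ of $\bits^{n_s}$, each with an $n_{s-1}$-dense cycle $H_s$. The aim of stage $s$ is to absorb the cycles caught by the test into a cycle most of whose strings begin with $b_s$.

\medskip
\noindent\emph{The construction.}
Let $T_0$ be the identity on $\bits^1$, and let $H_0$ be either of its cycles. At stage $s$, regard $T_s$ as a permutation of $\bits^{n_{s+1}}$ and define three sets of strings of that length.
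\begin{itemize}
\item $E_s=\{\sigma u_s\mid\sigma\in\bits^{n_s}\}$, where $u_s=0^{2n_s}1^{6n_s}$.
\item $K_s$ is the union of the cycles \emph{caught} at stage $s$. A cycle $C$ of length $p$ is caught if
\begin{enumerate}
\item[(i)] $p\leq s$,
\item[(ii)] at most half of the strings in $C$ begin with $b_s$, and
\item[(iii)] some string in $C$ extends an element of $V_{p+4,s}$.
\end{enumerate}
\item $F_s$ consists of the lexicographically first $2|E_s\cup K_s|$ strings that begin with $b_s$ and are fixed by $T_s$. We check below that there are this many.
\end{itemize}
These sets may overlap. Put $H_{s+1}=E_s\cup K_s\cup F_s$. This is a union of cycles of $T_s$, and one of them, $H_su_s\subseteq E_s$, is $n_{s-1}$-dense. Lemma \ref{join} gives a permutation $T_{s+1}$ that has $H_{s+1}$ as a cycle, agrees with $T_s$ elsewhere, and satisfies \eqref{close}; we can find one by a finite search. The cycle $H_{s+1}$ is $n_s$-dense because it contains $E_s$. This ends stage $s$.

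Since $|H_{s+1}|\geq 2^{n_s}>s+1$ and $|F_s|\geq\frac23|H_{s+1}|$, the stage has the following effect on a point $y\in\reals$.
\begin{enumerate}
\item[(a)] If $y\notin[H_{s+1}]$, then its $T_{s+1}$-orbit equals its $T_s$-orbit.
\item[(b)] If $y\in[H_{s+1}]$, then its $T_{s+1}$-orbit contains its $T_s$-orbit and has more than $s+1$ points, at least two thirds of which begin with $b_s$.
\end{enumerate}
In particular, periods never decrease.

\medskip
\noindent\emph{There are enough fixed strings.}
Suppose that $T_0,\ldots,T_s$ have been defined. Fix $p\geq 1$ and consider all the cycles $C$ of length $p$ caught at stages $t\leq s$. If $C$ is caught at stage $t$, then by (b) and (i), the points of $[C]$ have period greater than $p$ at all later stages. The sets $[C]$ are therefore pairwise disjoint. By (iii), at least a fraction $1/p$ of each of them lies in $[V_{p+4}]$, so their total measure is at most $p2^{-p-4}$. Writing $\epsilon_t=\lambda([E_t\cup K_t])$, we obtain
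\begin{equation}\label{budget}
\sum_{t\leq s}\epsilon_t\leq\sum_{t\geq 0}2^{-8n_t}+\sum_{p\geq 1}p2^{-p-4}<\frac1{128}+\frac18<\frac16.
\end{equation}
Now $T_s$ fixes every point outside $\bigcup_{t<s}[H_{t+1}]$, and $\lambda([H_{t+1}])\leq 3\epsilon_t$. So the fixed points of $T_s$ that begin with $b_s$ have measure at least $\frac12-3\sum_{t<s}\epsilon_t>3\epsilon_s$, while $F_s$ needs only $2\epsilon_s$.

Thus every stage can be carried out, and the sequence $\langle T_s\rangle$ is computable. By Lemma \ref{limit}, its limit $T$ is total, computable, and measure preserving.

\medskip
\noindent\emph{The averages oscillate.}
Let $x\in\bigcap_i[V_i]$. If $x\in[E_s]$, then the choice of $u_s$ gives $a_{3n_s}(S,x)\leq\frac13$ and $a_{9n_s}(S,x)\geq\frac23$. If this happens for infinitely many $s$, then the averages of $x$ oscillate under $S$ and we are done.

Suppose it happens only finitely often. By (b), a point of $[F_s]$ is never fixed after stage $s$, so $x\in[F_s]$ for at most one $s$. Choose $s_0$ such that $x\notin[E_s\cup F_s]$ for all $s\geq s_0$, and call a stage $s\geq s_0$ \emph{active} if $x\in[K_s]$. By (a), from $s_0$ on, the orbit of $x$ changes only at active stages.

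There are infinitely many active stages. Otherwise the $T_s$-orbit of $x$ would be the same set, of size $p$ say, for all large $s$. As $x\in[V_{p+4}]$, the cycle of $x\res n_{s+1}$ would satisfy (i) and (iii) for all large $s$, and it would satisfy (ii) for all large $s$ of at least one parity. All of those stages would be active, a contradiction.

Let $s<t$ be consecutive active stages. Then $x$ has the same orbit $O$ under $T_{s+1}$ and under $T_t$; let $p=|O|$. By (b), $p>s$ and at least two thirds of the points of $O$ begin with $b_s$. Since $t$ is active, (i) gives $p\leq t$ and (ii) gives $b_t\neq b_s$. The points $T_t^i(x)$ for $i<p$ enumerate $O$, and since $p\leq t$, Lemma \ref{limit} shows that they have the same first bits as the points $T^i(x)$. Hence
\[a_p(T,x)\geq\tfrac23\quad\text{if }b_s=1,\qquad\qquad a_p(T,x)\leq\tfrac13\quad\text{if }b_s=0.\]
As $s$ runs through the active stages, $b_s$ alternates and $p$ tends to infinity. So the averages of $x$ oscillate under $T$.
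\end{proof}

\section{Universality and Invertibility}\label{further}

The transformation in Theorem \ref{main_thm} depends only on the test, so two sequences of averages are enough to characterize randomness.

\begin{corollary}\label{two}
There is a total computable measure-preserving $T$ such that a point $x\in\reals$ is \ml random if and only if both $a_n(S,x)$ and $a_n(T,x)$ converge.
\end{corollary}

\begin{proof}
There is a universal \ml test, that is, one failed by every nonrandom point \cite{ml66}. Applying Theorem \ref{main_thm} to it gives one direction, and V'yugin's theorem gives the other.
\end{proof}

Some authors require measure-preserving transformations to be invertible, and this can also be arranged.

\begin{corollary}
If $x$ is not \ml random, then its averages oscillate under a total computable measure-preserving transformation that is invertible modulo a null set.
\end{corollary}

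\begin{proof}
Carry out the construction for a test that $x$ fails. By \eqref{budget} and the Borel--Cantelli lemma, almost every $y$ lies in only finitely many of the sets $[H_s]$. For such a $y$, both its $T_s$-orbit and the action of $T_s$ on that orbit are eventually constant, so $y$ is periodic under $T$. As $T$ permutes its periodic points, it is invertible modulo a null set.

The shift was used only when $x\in[E_s]$ for infinitely many $s$. In that case, use instead the two-sided shift $S'$, the permutation of coordinates given by
\[S'(y)(2k)=y(2k+2),\qquad S'(y)(1)=y(0),\qquad S'(y)(2k+3)=y(2k+1).\]
Then $a_n(S',x)$ is the proportion of $1$'s among $x(0),x(2),\ldots,x(2n-2)$. When $x\in[E_s]$, this is at most $(n_s+1)/(3n_s+1)$ for $n=(3n_s+1)/2$ and at least $6n_s/(9n_s+1)$ for $n=(9n_s+1)/2$. These bounds tend to $\frac13$ and $\frac23$.
\end{proof}

\section{Remarks for Ergodic Theorists}\label{discussion}

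To make $T$ total and computable, we need the perturbation at stage $s$ to be uniformly small, with a bound fixed in advance. A \ml test obeys no such schedule: it may reveal a set of substantial measure arbitrarily late. We must therefore be able to change the long-run averages on a large set by a perturbation that is as small as we like.

The dense cycle makes this possible. It says that $T_s$ is chain transitive at the scale of cylinders of length $n_{s-1}$, even though most points are fixed. A perturbation at that scale can join any collection of periodic orbits to the dense one, and the average over a full period of the new orbit depends only on the measures of the pieces. The cost is that the points on the dense cycle are disturbed whether or not the test has caught them. We handed the points disturbed infinitely often to the shift, and we do not know whether a second transformation can be avoided if $T$ is to be total.

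\begin{question}
Is there a total computable measure-preserving $T:\reals\to\reals$ such that $a_n(T,x)$ converges exactly when $x$ is \ml random?
\end{question}

\end{document}
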